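\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}

\title{Admissible potentials, elliptic Martin boundaries,\\
and integral representations of all nonnegative\\
solutions for parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a symmetric second order elliptic operator, bounded from below, on a noncompact domain $D$ of a Riemannian manifold. Mendez-Hernandez and Murata represented the nonnegative solutions of $(\partial_t+L)u=0$ in $D\times(0,T)$ by means of the Martin boundary of $L$, assuming [SSP] (the constant $1$ is a semismall perturbation of $L$). We prove a representation theorem with no such assumption. Each nonnegative solution is, in exactly one way, an integral over $(D\times\{0\})\cup(\Gamma\times[0,T))$. Here $\Gamma$ consists of minimal Martin boundary points of elliptic operators $L+W$, with potentials $W$ given by a formula in terms of the heat kernel. We also treat $D\times(-\infty,0)$. Under [SIU] (semi-intrinsic ultracontractivity) one can take $W=0$, and $\Gamma$ is then the minimal Martin boundary of $L$. Finally, we show that [SIU] does not imply [SSP], which answers a question of those authors, and that the potentials cannot be omitted in general.
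\end{abstract}

\section{Introduction}

This paper studies the nonnegative solutions of
\begin{equation}\label{eq:par}
(\partial_t+L)u=0\quad\text{in } D\times I,
\end{equation}
where $L$ is an elliptic operator on a noncompact domain $D$, and $I$ is either $(0,T)$, $0<T\le\infty$, or $(-\infty,0)$. No boundary or growth condition is imposed.

Parabolic Martin theory represents these solutions over an abstract boundary of the cylinder, and the problem is to identify its minimal part. Ancona and Taylor \cite{AT} settled the case in which the positive Cauchy problem has uniqueness. For intrinsically ultracontractive heat kernels \cite{DS}, Murata \cite{Mu07} identified the lateral boundary with the product of the elliptic Martin boundary and a time interval. Mendez-Hernandez and Murata \cite{MM} weakened his hypothesis to [SSP], and we know of no later weakening. The study of rotationally symmetric manifolds in \cite{Mu11} also rests on the two cases of uniqueness and [SSP]. Both are restrictive: the heat equation on a half-line belongs to neither.

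Here we identify the minimal solutions for every $L$ and $D$. Some of them may blow up in finite time, and these are invisible on the Martin boundary of $L$. We show that they all appear once a suitable potential is added to $L$.

Our setting is that of \cite{MM}. The domain $D$ lies in a connected separable smooth $n$-manifold with a continuous Riemannian metric and volume measure $\nu$, and
\[
Lu=-m^{-1}\mathrm{div}(mA\nabla u)+Vu .
\]
The coefficients are real and measurable, $m>0$ and $m^{-1}$ are locally bounded, $A$ is symmetric, locally bounded and locally uniformly elliptic, and $V\in L^p_{\rm loc}$ with $p>\max(n/2,1)$. We write $dx$ for $m\,d\nu$, and $\ip fg=\int_Dfg\,dx$. The quadratic form of $L$ on $C_0^\infty(D)$ is assumed to have a finite lower bound $\lambda_0$ in $L^2(dx)$. Replacing $L$ by $L-a$ and $u$ by $e^{at}u$ for a fixed $a<\lambda_0$, we arrange that $\lambda_0>0$.

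Let $p(x,y,t)$ be the minimal heat kernel, $P_t$ its integral operator, and $G=\int_0^\infty P_t\,dt$ the Green operator. Solutions are continuous weak solutions, and $u(t)$ means $u(\cdot,t)$. We denote by $\cH_T$ the cone of nonnegative solutions in $D\times(-\infty,T)$ that vanish for $t\le0$. A nonzero element of a cone of solutions is \emph{minimal} if its only minorants in the cone are its multiples. Fix $x^0\in D$. The Martin kernel $K(x,\xi)$ is jointly continuous, and $\xi\mapsto K(\cdot,\xi)$ is a bijection from the minimal Martin boundary $\partial_mD$, a Borel set in a compact metric space, onto the minimal positive solutions of $Lh=0$ with $h(x^0)=1$ (see \cite{Mu97}).

Three conditions occur in the earlier work.

\medskip\noindent
{\bf [UP]} $\cH_T=\{0\}$.

\medskip\noindent
{\bf [SSP]} To each $\varepsilon>0$ corresponds a compact set $F\subset D$ with
\[
\int_{D\setminus F}G(x^0,z)G(z,y)\,dz\le\varepsilon\,G(x^0,y),\qquad y\in D\setminus F .
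\]

\noindent
{\bf [SIU]} There is a normalized positive eigenfunction $\phi_0$ for $\lambda_0$, and for each $t>0$ and each compact $F\subset D$ the ratio $p(x,y,t)/(\phi_0(x)\phi_0(y))$ is bounded above and away from zero on $F\times D$.

\medskip\noindent
The last one goes back to Ba\~nuelos and Davis \cite{BD}. The result to be improved is the following.

\medskip\noindent
{\bf Fact MM} (\cite[Theorems 1.1--1.3]{MM}). Assume [SSP]. Then [SIU] holds, and each nonnegative solution in $D\times(0,T)$ has a unique representation \eqref{eq:rep} below, with $\Gamma=\partial_mD$ and with the kernel $\lim_{y\to\xi}p(x,y,t)/\phi_0(y)$.

\medskip
We now describe our results. A \emph{potential} is a nonnegative locally bounded Borel function $W$ on $D$. A superscript $W$ marks objects that belong to $L+W$. Fix $\varphi\in C_0^\infty(D)$ with $\varphi\ge0$, $\varphi\not\equiv0$, and put
\[
g_\tau=\int_0^\tau P_r\varphi\,dr,\qquad\tau>0 .
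\]
We call a potential $W$ \emph{$\tau$-admissible} if there are $C,\sigma>0$ such that
\begin{equation}\label{eq:adm}
G^W\varphi+Wg_\sigma\le C\,(g_\tau+P_\tau\varphi)\quad\text{on }D .
\end{equation}
The first term requires $W$ to be large enough, and the second keeps it from being too large. The two requirements are always compatible.

\begin{Thm}\label{th:adm}
For every $\tau>0$, the function $U_\tau=P_\tau\varphi/g_\tau$ is a $\tau$-admissible potential. If {\rm[SIU]} holds, then $W=0$ is $\tau$-admissible for every $\tau>0$.
\end{Thm}

For a potential $W$ and $\xi\in\partial_m^WD$, define for $t>0$
\begin{align}
k(x,\xi,t)&=-\partial_t\big[P^W_tK^W(\cdot,\xi)\big](x),\label{eq:k}\\
q(x,\xi,t)&=k(x,\xi,t)+\int_0^tP_{t-s}\big[Wk(\cdot,\xi,s)\big](x)\,ds,\label{eq:q}
\end{align}
and put $k=q=0$ for $t\le0$. We shall see that $k$ exists and is nonnegative; $q$ may be infinite. Set
\[
\partial_e^WD=\{\xi\in\partial_m^WD;\ k(\cdot,\xi,\cdot)\not\equiv0\},\qquad
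\ell(\xi)=\sup\{t;\ q(x^0,\xi,t)<\infty\}.
\]
Choose $\infty=\tau_0>\tau_1>\tau_2>\cdots\to0$ and $\tau_j$-admissible potentials $W_j$, $j\ge1$, for instance $W_j=U_{\tau_j}$. Our boundary is the disjoint union
\begin{equation}\label{eq:Gamma}
\Gamma=\bigsqcup_{j\ge1}\Gamma_j,\qquad
\Gamma_j=\{\xi\in\partial_e^{W_j}D;\ \tau_j<\ell(\xi)\le\tau_{j-1}\}.
\end{equation}

\begin{Thm}\label{th:ker}
The set $\Gamma$ is a standard Borel space, and $q$ and $\ell$ are Borel. For $\xi\in\Gamma$, the function $q(\cdot,\xi,\cdot)$ belongs to $\cH_{\ell(\xi)}$, is positive for $t>0$, is infinite for $t>\ell(\xi)$, and satisfies
\begin{equation}\label{eq:CK}
q(\cdot,\xi,t)=P_{t-r}\,q(\cdot,\xi,r),\qquad 0<r<t .
\end{equation}
For $0<T\le\infty$, the minimal elements of $\cH_T$ are exactly the functions
\[
c\,q(x,\xi,t-s),\qquad c>0,\quad\xi\in\Gamma,\quad 0\le s<T\le s+\ell(\xi),
\]
and different triples $(c,\xi,s)$ give different functions.
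\end{Thm}

Thus the choices made in \eqref{eq:Gamma} affect only the labelling and normalization of the kernels. The main theorem needs no hypothesis on $L$ or $D$ beyond the standing ones.

\begin{Thm}\label{th:main}
Let $0<T\le\infty$. Every nonnegative solution $u$ of \eqref{eq:par} with $I=(0,T)$ can be written as
\begin{equation}\label{eq:rep}
u(x,t)=\int_Dp(x,y,t)\,d\mu(y)+\int_{\Gamma\times[0,t)}q(x,\xi,t-s)\,d\lambda(\xi,s)
\end{equation}
for exactly one pair of Borel measures $\mu$ on $D$ and $\lambda$ on $\Gamma\times[0,T)$. Conversely, if the right side of \eqref{eq:rep} is finite at $(x^0,t)$ for all $t\in(0,T)$, then it is a nonnegative solution, and $\lambda$ is carried by $\{s+\ell(\xi)\ge T\}$.
\end{Thm}

For $T=\infty$ the measure $\lambda$ lives on $\Gamma_1\times[0,\infty)$, so the single operator $L+W_1$ suffices. For $T<\infty$, [UP] means that $\Gamma$ is empty, and \eqref{eq:rep} is then the formula of \cite{AT}. The next theorem tells when no potential is needed. We write $\partial_eD$ for $\partial_e^0D$.

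\begin{Thm}\label{th:zero}
{\rm(i)} Assume {\rm[SIU]}, or only that $0$ is $\tau$-admissible for every $\tau>0$. Then Theorem~\ref{th:main} holds with $\Gamma=\partial_mD$ and $q=-\partial_tP_tK$.

{\rm(ii)} In general, a nonnegative solution with $\ip{G\varphi}{u(t)}<\infty$ for all $t\in(0,T)$ has a unique representation \eqref{eq:rep} with $\Gamma$ and $q$ replaced by $\partial_eD$ and $-\partial_tP_tK$.

{\rm(iii)} All nonnegative solutions, for all $T$, have a representation as in {\rm(ii)} if and only if $\int_0^\infty q(x^0,\xi,t)\,dt<\infty$ for every $\xi\in\Gamma$.
\end{Thm}

Under [SSP], the kernel in (i) agrees with that of Fact MM up to a positive factor depending on $\xi$ (see the end of Section~4). Without [SSP] we assert neither continuity of $q$ in $\xi$ nor existence of the limit in Fact MM.

For $I=(-\infty,0)$, call a nonnegative solution $z$ \emph{invariant} if $z(t)=P_{t-r}z(r)$ whenever $r<t<0$.

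\begin{Thm}\label{th:anc}
Every nonnegative solution $u$ of \eqref{eq:par} with $I=(-\infty,0)$ can be written as
\begin{equation}\label{eq:anc}
u(x,t)=z(x,t)+\int_{\Gamma\times(-\infty,t)}q(x,\xi,t-s)\,d\lambda(\xi,s)
\end{equation}
for exactly one invariant solution $z$ and one Borel measure $\lambda$ on $\Gamma\times(-\infty,0)$. Any such sum that is finite at $(x^0,t)$ for all $t<0$ is a nonnegative solution. Under {\rm[SIU]} one can take $\Gamma=\partial_mD$, and the invariant solutions are the functions $\alpha e^{-\lambda_0t}\phi_0(x)$, $\alpha\ge0$.
\end{Thm}

The last sentence extends \cite[Theorem 1.4]{MM} from [SSP] to [SIU]. We do not classify invariant solutions in general; the examples of Burdzy and Salisbury \cite{BS} show that minimal ones need not have separated variables.

Two examples complete the picture. Theorem~\ref{th:ex1} gives an operator with discrete spectrum that satisfies [SIU] but not [SSP]. This answers the first question in \cite[Remark 2.1]{MM}, and shows that Theorem~\ref{th:zero}(i) already goes strictly beyond the representation in Fact MM. Theorem~\ref{th:ex2} gives a minimal solution with zero initial value that blows up in finite time, so Theorem~\ref{th:main} is false without the potentials.

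Several tools are borrowed. As in \cite{MM}, we start from the abstract representation theorem of \cite{Mu07}. Writing a purely excessive function as the time integral of an exit law is a known idea in the theory of Markov processes \cite{Dy,Hm}; the probabilistic picture is explained in \cite[Section 1]{BS}. Passing between $L$ and $L+W$ by resolvent equations is also classical; see \cite{Mu97,GH} and, for parabolic Martin boundaries, \cite{GP}. The new ingredient is condition \eqref{eq:adm}, with the potential $U_\tau$ that satisfies it. It makes the integrability needed by these tools automatic.

Theorems~\ref{th:adm} and \ref{th:ker} are proved in Sections 2 and 3. Section~4 contains the proofs of Theorems~\ref{th:main} and \ref{th:zero}, and Section~5 that of Theorem~\ref{th:anc}. The examples are in Section~6.

\section{Admissible potentials}

This section proves Theorem~\ref{th:adm} and compares solutions for $L$ with solutions for $L+W$. For $f\ge0$, put $\cG f(t)=\int_0^tP_{t-s}f(s)\,ds$ if $t>0$, and $\cG f(t)=0$ otherwise.

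We use three standard facts, for $L$ and $L+W$ alike. For the first see \cite{Aro,IM}. The others follow by monotone convergence from the Dirichlet problems on an exhaustion $D_1\Subset D_2\Subset\cdots$ of $D$.

\medskip\noindent
(A) Let $\Omega\subset D$ be a domain and $J$ an open interval. If $F_1,F_2\subset\Omega\times J$ are compact and $F_1$ is strictly earlier than $F_2$, then $\sup_{F_1}u\le C\inf_{F_2}u$ for all nonnegative solutions in $\Omega\times J$. A locally bounded sequence of solutions has a subsequence converging locally uniformly to a solution. An increasing limit or an integral of nonnegative solutions that is finite at one point is a solution at all earlier times.

\medskip\noindent
(B) If $u\ge0$ is a solution in $D\times J$ and $r\in J$, then $u(t)-P_{t-r}u(r)$, extended by zero for $t\le r$, is a nonnegative solution. If $f\ge0$ is locally bounded and $z\ge0$ solves $(\partial_t+L)z=f$ in $D\times(-\infty,T)$, with $z=f=0$ for $t\le0$, then $z-\cG f\in\cH_T$. Similarly, $z\ge0$ and $Lz=\varphi$ imply $G\varphi\le z$.

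\medskip\noindent
(C) Duhamel's formula $P_t=P_t^W+\int_0^tP_{t-s}WP_s^W\,ds$ holds on nonnegative functions, and so do the identities
\[
\cG=\cG^W+\cG W\cG^W=\cG^W+\cG^WW\cG .
\]

\begin{proof}[Proof of Theorem~\ref{th:adm}]
The functions $P_\tau\varphi$ and $g_\tau$ are positive and continuous, so $U_\tau$ is a potential. From $Lg_\tau=\varphi-P_\tau\varphi$ we get
\[
(L+U_\tau)g_\tau=\varphi .
\]
Hence $G^{U_\tau}\varphi\le g_\tau$ by (B). Since $U_\tau g_\tau=P_\tau\varphi$, \eqref{eq:adm} holds with $C=1$ and $\sigma=\tau$.

Assume [SIU]. Then $\varphi\le C\phi_0$ gives $G\varphi\le C\lambda_0^{-1}\phi_0$. The lower bound in [SIU], with $F=\operatorname{supp}\varphi$, gives
\begin{equation}\label{eq:phi}
\phi_0\le C_\tau P_\tau\varphi .
\end{equation}
So \eqref{eq:adm} holds for $W=0$.
\end{proof}

The next lemma shows what admissibility is for.

\begin{Lem}\label{lem:key}
Let $W$ be $\tau$-admissible, $T>\tau$, and $v\in\cH_T$. For all small $\delta>0$,
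\[
\ip{G^W\varphi}{v(\delta)}<\infty,\qquad\int_0^\delta\ip{\varphi}{\cG(Wv)(t)}\,dt<\infty .
\]
\end{Lem}

\begin{proof}
Let $\delta<\min(\sigma,T-\tau)$. By the symmetry of $p$ and (B),
\[
\ip{g_\tau+P_\tau\varphi}{v(s)}\le\int_0^\tau\ip{\varphi}{v(s+r)}\,dr+\ip{\varphi}{v(s+\tau)},
\]
and the right side is bounded for $0\le s\le\delta$. By \eqref{eq:adm}, so are $\ip{G^W\varphi}{v(s)}$ and $\ip{Wg_\sigma}{v(s)}$. The second quantity in the lemma equals $\int_0^\delta\ip{Wg_{\delta-s}}{v(s)}\,ds$, and $g_{\delta-s}\le g_\sigma$.
\end{proof}

For a potential $W$, $v\in\cH_T$ and $w\in\cH_T^W$, put
\[
Sv=v-\cG^W(Wv),\qquad Rw=w+\cG(Ww).
\]
Since $(\partial_t+L+W)v=Wv$, (B) shows that $S$ is a positively linear map from $\cH_T$ to $\cH_T^W$, with $Sv\le v$.

\begin{Lem}\label{lem:RS}
Let $v\in\cH_T$ and $w\in\cH_T^W$.

{\rm(i)} If $w\le v$, then $Rw\in\cH_T$ and $Rw\le v$.

{\rm(ii)} If $Rw\in\cH_T$, then $SRw=w$. If moreover $w$ is minimal, so is $Rw$.

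{\rm(iii)} If $v$ is minimal and $\cG(Wv)$ is finite at some point where $v>0$, then $Sv$ is minimal and $RSv=v$.
\end{Lem}

\begin{proof}
(i) We have $(\partial_t+L)(v-w)=Ww$, so $v-Rw\in\cH_T$ by (B).

(ii) By (C), $\cG^W(WRw)=\cG(Ww)$, that is, $SRw=w$. Let $w$ be minimal and $Rw=v_1+v_2$ with $v_i\in\cH_T$. Then $Sv_i=c_iw$ with $c_1+c_2=1$. By (i), $c_iRw\le v_i$, and adding these two inequalities shows that both are equalities.

(iii) If $Sv=0$, then $v=\cG^W(Wv)$, and (C) gives $\cG(Wv)=v+\cG(Wv)$. This contradicts the hypothesis, so $Sv\ne0$. Let $w\in\cH_T^W$ with $w\le Sv$. By (i) and minimality, $Rw=cv$ for some $c$, and then $w=cSv$ by (ii). Thus $Sv$ is minimal. For $w=Sv$ we must have $c=1$.
\end{proof}

\section{Minimal parabolic kernels}

The aim of this section is Theorem~\ref{th:ker}. We call $w\in\cH_T$ an \emph{exit law} if
\[
w(t)=P_{t-r}w(r),\qquad0<r<t<T .
\]
This formula extends $w$ to all times, with values in $[0,\infty]$, and we keep the letter $w$ for the extension. By (A) there is a \emph{life span} $\ell(w)\ge T$ such that $w\in\cH_{\ell(w)}$ and $w=\infty$ for $t>\ell(w)$.

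An exit law is determined by its values for small $t$. By (A), it is therefore either zero or positive for all $t>0$. A minorant $w_1\in\cH_T$ of an exit law $w$ is again an exit law, as one sees by applying (B) to $w_1$ and $w-w_1$. Restriction and extension thus match the minorants of $w$ on different time intervals. In particular, minimality of $w$ in $\cH_T$ does not depend on $T\le\ell(w)$.

\begin{Lem}\label{lem:shift}
The minimal elements of $\cH_T$ are the functions $w(x,t-s)$, where $0\le s<T$ and $w$ is a minimal exit law with $s+\ell(w)\ge T$.
\end{Lem}

\begin{proof}
Let $v\in\cH_T$ be minimal and $s=\inf\{t;\ v(t)\not\equiv0\}$. By (A), $v>0$ for $t>s$. For $s<r<T$, the function $v(t)-P_{t-r}v(r)$, extended by zero, is a minorant of $v$ in $\cH_T$. It vanishes at $t=r$, so it is the zero multiple of $v$. Hence $v(\cdot,\cdot+s)$ is an exit law. Finally, translation by $s$ preserves minimality in both directions, because minorants of $v$ also vanish for $t\le s$.
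\end{proof}

\begin{Lem}\label{lem:kh}
Let $h\ge0$ and $Lh=0$. Then $k_h=-\partial_tP_th$ exists for $t>0$. Extended by zero, it is an exit law in $\cH_\infty$, and $\int_0^tk_h(s)\,ds=h-P_th$.
\end{Lem}

\begin{proof}
By (B), $H(t)=h-P_th$, extended by zero, belongs to $\cH_\infty$. It is nondecreasing in $t$ because $P_th\le h$. So $H_\varepsilon(t)=(H(t+\varepsilon)-H(t))/\varepsilon$ is a nonnegative solution in $D\times\R$, and
\[
\int_{-\infty}^tH_\varepsilon(s)\,ds=\frac1\varepsilon\int_t^{t+\varepsilon}H(s)\,ds\le h .
\]
By (A), the $H_\varepsilon$ are locally bounded and converge, along a sequence $\varepsilon\to0$, to some $k_h\in\cH_\infty$. In the limit, $\int_0^tk_h(s)\,ds=H(t)$.

Fix $r>0$ and put $d(t)=k_h(t)-P_{t-r}k_h(r)$ for $t>r$. By (B), $d$ is nonnegative and continuous, and $P_tk_h(s)\le P_{t+s-r}k_h(r)$ for $0<s<r<t$. Hence
\begin{align*}
\int_0^rd(t+s)\,ds&\le\int_0^r\big[k_h(t+s)-P_tk_h(s)\big]\,ds\\
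&=H(t+r)-H(t)-P_tH(r)=0
\end{align*}
for every $t>r$. Thus $d=0$.
\end{proof}

\begin{Lem}\label{lem:int}
{\rm(i)} Let $w$ be an exit law with $\ip{G\varphi}{w(r)}<\infty$ for some $r\in(0,\ell(w))$. Then $\ell(w)=\infty$, the function $h=\int_0^\infty w(t)\,dt$ solves $Lh=0$, and $w=k_h$. If $w$ is minimal, so is $h$.

{\rm(ii)} If $h$ is a minimal positive solution of $Lh=0$ and $k_h\ne0$, then $k_h$ is minimal and $\int_0^\infty k_h(t)\,dt=h$.
\end{Lem}

\begin{proof}
(i) For any exit law,
\begin{equation}\label{eq:Gw}
\ip{G\varphi}{w(r)}=\int_r^\infty\ip{\varphi}{w(t)}\,dt .
\end{equation}
So $\ell(w)=\infty$ and $\ip\varphi h<\infty$. Since $h=\int_\R w(t+s)\,ds$ for every $t$, (A) shows that $h$ is a stationary solution. Moreover $P_th=\int_t^\infty w(s)\,ds$, whence $k_h=w$ and $P_th\to0$ as $t\to\infty$.

Let $w$ be minimal, $0\le h_1\le h$ and $Lh_1=0$. Then $k_{h_1}+k_{h-h_1}=w$, so $k_{h_1}=cw$. Since $P_th_1\to0$, we get $h_1=\int_0^\infty k_{h_1}(t)\,dt=ch$.

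(ii) Let $w\in\cH_\infty$ with $w\le k_h$. Then $w$ is an exit law and $h_1=\int_0^\infty w(t)\,dt\le h$. By \eqref{eq:Gw} and (i), $Lh_1=0$ and $w=k_{h_1}$. So $h_1=ch$ and $w=ck_h$ for some $c$. For $w=k_h$ we must have $c=1$.
\end{proof}

These three lemmas apply equally to $L+W$. In particular, \eqref{eq:k} is well defined. We abbreviate $k_\xi=k(\cdot,\xi,\cdot)$ and $q_\xi=q(\cdot,\xi,\cdot)$, so that $q_\xi=Rk_\xi$.

\begin{Lem}\label{lem:q}
Let $W$ be a potential, $\xi\in\partial_e^WD$, and $\ell(\xi)>0$. Then $q_\xi$ satisfies \eqref{eq:CK} and is a minimal exit law for $L$ with life span $\ell(\xi)$. Different points $\xi$ give nonproportional exit laws.
\end{Lem}

\begin{proof}
The functions $k_\xi+\cG(1_{D_i}Wk_\xi)$ are nonnegative solutions of \eqref{eq:par} in $D_i\times\R$, and they increase to $q_\xi$. By (A), $q_\xi\in\cH_{\ell(\xi)}$, and $q_\xi=\infty$ for $t>\ell(\xi)$.

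Since $k_\xi$ is an exit law for $L+W$, (C) gives, for $0<r<t$,
\[
P_{t-r}k_\xi(r)=k_\xi(t)+\int_r^tP_{t-s}\big[Wk_\xi(s)\big]\,ds .
\]
Adding $\int_0^rP_{t-s}[Wk_\xi(s)]\,ds$ to both sides yields \eqref{eq:CK}. Minimality follows from Lemmas~\ref{lem:int}(ii) and \ref{lem:RS}(ii).

If $q_\xi=cq_\eta$, then applying $S$ gives $k_\xi=ck_\eta$ for small $t$, hence for all $t$. Integration in $t$ gives $K^W(\cdot,\xi)=cK^W(\cdot,\eta)$, so $\xi=\eta$.
\end{proof}

\begin{Prop}\label{pro:onto}
Let $W$ be $\tau$-admissible, and let $v$ be a minimal exit law for $L$ with $\ell(v)>\tau$. Then $v=cq_\xi$ for some $c>0$ and some $\xi\in\partial_e^WD$ with $\ell(\xi)=\ell(v)$.
\end{Prop}

\begin{proof}
Take $T=\ell(v)$. We have $v>0$ for $t>0$, and $\cG(Wv)$ is finite at some point with $0<t<T$ by Lemma~\ref{lem:key}. By Lemma~\ref{lem:RS}(iii), $w=Sv$ is minimal in $\cH_T^W$ and $Rw=v$.

The function $w$ cannot vanish on an interval $0<t<s$, since $Rw$ would vanish there too. So $w$ is an exit law for $L+W$, by Lemma~\ref{lem:shift}. As $w\le v$, Lemma~\ref{lem:key} gives $\ip{G^W\varphi}{w(\delta)}<\infty$ for small $\delta$. Lemma~\ref{lem:int}(i), applied to $L+W$, now shows that $w=ck_\xi$ with $\xi\in\partial_e^WD$. Hence $v=cq_\xi$ for $t<T$. Both sides are exit laws, so they agree for all $t$ and have the same life span.
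\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ker}]
The kernel $k$ is a pointwise limit of difference quotients of the Borel function $P_t^WK^W$. So $k$ and $q$ are Borel. The supremum defining $\ell$ may be taken over rational $t$, so $\ell$ and the sets $\Gamma_j$ are Borel as well. The properties of $q_\xi$ are in Lemma~\ref{lem:q}.

A minimal exit law $v$ has $\tau_j<\ell(v)\le\tau_{j-1}$ for exactly one $j$. By Proposition~\ref{pro:onto}, $v$ is a multiple of $q_\xi$ with $\xi\in\Gamma_j$. Together with Lemmas~\ref{lem:shift} and \ref{lem:q}, this gives the list of minimal elements.

Finally, a function in the list determines $s$, the time after which it is positive. It then determines the exit law $cq_\xi$, hence $\ell(\xi)$ and the index $j$. By Lemma~\ref{lem:q} it determines $\xi$ and $c$.
\end{proof}

\section{Integral representations on $D\times(0,T)$}

We now prove Theorems~\ref{th:main} and \ref{th:zero}. The following abstract theorem requires none of the conditions [UP], [SSP], [SIU]. It is \cite[Theorem 2.1 and Lemma 2.2]{Mu07} for $T<\infty$ and \cite[Theorem 4.1]{MM} for $T=\infty$, with parabolic Martin boundary points identified with their kernels. We give $\cH_T$ the topology of locally uniform convergence.

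\medskip\noindent
{\bf Fact M.} (a) Each nonnegative solution in $D\times(0,T)$ is, in exactly one way, a sum $\int_Dp(x,y,t)\,d\mu(y)+v(x,t)$ with $\mu$ a Borel measure and $v\in\cH_T$.

(b) For each $v\in\cH_T$ there is a Radon measure $\beta$ on $D\times(0,T)$ with the following properties. The functional $\beta(e)=\int e\,d\beta$ is finite at $v$ and positive on $\cH_T\setminus\{0\}$. There is exactly one finite Borel measure $\Lambda$ on the set of minimal $e\in\cH_T$ with $\beta(e)=1$ such that $v=\int e\,d\Lambda(e)$.

\begin{Lem}\label{lem:tr}
Let $Z$ be a standard Borel space. Let $e_\zeta$, $\zeta\in Z$, be pairwise nonproportional minimal elements of $\cH_T$, with $e_\zeta(x,t)$ Borel in $\zeta$. Let $v,\beta,\Lambda$ be as in Fact {\rm M(b)}. Then $v=\int e_\zeta\,d\lambda(\zeta)$ for at most one Borel measure $\lambda$ on $Z$. Such a measure exists if $\Lambda$-almost every $e$ is a multiple of some $e_\zeta$.
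\end{Lem}

\begin{proof}
On the Borel set $Z_\beta=\{\zeta;\ \beta(e_\zeta)<\infty\}$, the map $\Phi(\zeta)=e_\zeta/\beta(e_\zeta)$ is a Borel injection into the Polish space $C(D\times(-\infty,T))$. By the Lusin--Souslin theorem \cite[Corollary 15.2]{Ke}, its image is Borel and its inverse is a Borel map.

If $\lambda$ represents $v$, then $\int\beta(e_\zeta)\,d\lambda=\beta(v)<\infty$. So $\lambda$ is carried by $Z_\beta$, and the uniqueness of $\Lambda$ gives
\[
\Phi_*\big(\beta(e_\zeta)\,\lambda\big)=\Lambda .
\]
This determines $\lambda$. If $\Lambda$ is carried by $\Phi(Z_\beta)$, the same equation defines a representing measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $Z=\{(\xi,s)\in\Gamma\times[0,T);\ s+\ell(\xi)\ge T\}$. Suppose that the right side of \eqref{eq:rep} is finite at $(x^0,t)$ for all $t<T$. Then $\lambda\{s+\ell(\xi)<t\}=0$ for each $t<T$, so $\lambda$ is carried by $Z$. By (A), the first integral is a solution and the second belongs to $\cH_T$. This proves the converse assertion.

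Given $u$, take $\mu$ and $v$ from Fact M(a). By Theorem~\ref{th:ker}, the functions $q(x,\xi,t-s)$, $(\xi,s)\in Z$, contain exactly one multiple of each minimal element of $\cH_T$. So Lemma~\ref{lem:tr} provides $\lambda$. For any other representing pair, the first paragraph and Fact M(a) show that $\mu$ and $v$ are the same. Lemma~\ref{lem:tr} then shows that $\lambda$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:zero}]
(i) Choose $W_j=0$ for all $j$. Then $q=k$, $\ell=\infty$ and $\Gamma=\partial_eD$. For $\xi\in\partial_mD$ and $h=K(\cdot,\xi)$, \eqref{eq:adm} and $P_th\le h$ give
\[
\int_0^\infty\ip{\varphi}{P_th}\,dt=\ip{G\varphi}{h}\le C(\tau+1)\ip\varphi h<\infty .
\]
So $P_th$ is not constant in $t$, and $\xi\in\partial_eD$.

(ii) Let $\mathcal K$ be the family of functions $k(x,\xi,t-s)$ for $W=0$, with $(\xi,s)\in\partial_eD\times[0,T)$. By Lemmas~\ref{lem:shift} and \ref{lem:q}, they are minimal and pairwise nonproportional. Let $v$ and $\Lambda$ be associated with $u$ by Fact M. Since $v\le u$, $\Lambda$-almost every $e$ satisfies $\ip{G\varphi}{e(t)}<\infty$ for all rational $t\in(0,T)$. By Lemmas~\ref{lem:shift} and \ref{lem:int}(i), such an $e$ is a multiple of a member of $\mathcal K$. Apply Lemma~\ref{lem:tr}.

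(iii) If $\int_0^\infty q(x^0,\xi,t)\,dt<\infty$, then $\ell(\xi)=\infty$, and $\ip{\varphi}{q_\xi(t)}\le Cq(x^0,\xi,t+1)$ for all $t$ by (A). By \eqref{eq:Gw} and Lemma~\ref{lem:int}(i), the translates of $q_\xi$ are multiples of members of $\mathcal K$. If this holds for every $\xi\in\Gamma$, Lemma~\ref{lem:tr} applies to every $v\in\cH_T$.

If the integral diverges for some $\xi$, take $T\le\ell(\xi)$. By Lemma~\ref{lem:int}(ii), $q_\xi$ is proportional to no member of $\mathcal K$. A representation of $q_\xi$ as in (ii) would have $\mu=0$ by Fact M(a). It would thus contradict the uniqueness in Lemma~\ref{lem:tr} for the family $\mathcal K\cup\{q_\xi\}$.
\end{proof}

Under [SSP], Proposition 5.1 and Lemma 4.3 of \cite{MM} say that the kernel of Fact MM is an exit law whose time integral is a positive multiple of $K(\cdot,\xi)$. By Lemma~\ref{lem:int}(i), it is the same multiple of $-\partial_tP_tK(\cdot,\xi)$. So Theorem~\ref{th:zero}(i) contains the representation of Fact MM.

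\section{Integral representations on $D\times(-\infty,0)$}

We deduce Theorem~\ref{th:anc} by letting the initial time tend to $-\infty$.

\begin{proof}[Proof of Theorem~\ref{th:anc}]
By (B) and Theorem~\ref{th:main}, for each integer $N\ge1$ there is a unique measure $\lambda_N$ on $\Gamma\times[-N,0)$ such that
\begin{equation}\label{eq:N}
u(t)=P_{t+N}u(-N)+\int_{\Gamma\times[-N,t)}q_\xi(t-s)\,d\lambda_N(\xi,s),\qquad-N<t<0 .
\end{equation}
Consider either this formula for some $N'>N$, or any representation \eqref{eq:anc}. Evaluate it at time $-N$ and apply $P_{t+N}$. By \eqref{eq:CK}, its first term and the part of its integral with $s<-N$ add up to $P_{t+N}u(-N)$. So its measure agrees with $\lambda_N$ on $\Gamma\times[-N,0)$.

This proves uniqueness in \eqref{eq:anc}, and shows that the $\lambda_N$ are restrictions of one measure $\lambda$. As $N\to\infty$, the first term of \eqref{eq:N} decreases to a solution $z$, which is invariant by dominated convergence. This gives \eqref{eq:anc}. The converse follows from (A), as in Theorem~\ref{th:main}.

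Now assume [SIU]. Theorem~\ref{th:zero}(i) allows $\Gamma=\partial_mD$, and $e^{-\lambda_0t}\phi_0$ is invariant. To see that there are no other invariant solutions we use Doeblin's argument (compare \cite[Theorem 1]{BD}). Let $z$ be invariant. By \eqref{eq:phi}, $\ip{\phi_0}{z(t)}<\infty$, and by invariance $\alpha=e^{\lambda_0t}\ip{\phi_0}{z(t)}$ is independent of $t$. The function $f(t)=e^{\lambda_0t}z(t)-\alpha\phi_0$ satisfies
\[
\ip{\phi_0}{f(t)}=0,\qquad\ip{\phi_0}{|f(t)|}\le2\alpha,\qquad f(t)=e^{\lambda_0}P_1f(t-1).
\]
By [SIU], $e^{\lambda_0}p(x,y,1)\ge\psi(x)\phi_0(y)$ for some nonzero $\psi\ge0$ in $C_0^\infty(D)$. Subtracting $\psi(x)\phi_0(y)$ from the kernel does not change the last identity above. Therefore
\[
\ip{\phi_0}{|f(t)|}\le\big(1-\ip{\phi_0}{\psi}\big)\ip{\phi_0}{|f(t-1)|},
\]
and iteration gives $f=0$.
\end{proof}

\section{Examples}

The two examples below separate [SIU] from [SSP] and show that the potentials are needed. Each contains an arbitrary constant $\kappa>0$, so the conclusions do not depend on the number $a$ used to normalize $L$.

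\medskip\noindent
{\bf 6.1.} Let $\mathbb T=\R/2\pi\mathbb Z$, $D=\R\times\mathbb T$ and $m(x,y)=e^{-x^2/2}$. Choose a smooth function $c\ge0$ on $\mathbb T$ with $c(y)\ge1$ where $|\sin y|\le1/2$, and $c=0$ near $y=\pi/2$. Put
\[
L_0=-m^{-1}\partial_x\big(m\,(1+c(y)x^2)\,\partial_x\big)-\partial_y^2,\qquad L=L_0+\kappa .
\]
The associated diffusion returns quickly from infinity where $c\ge1$, but it can linger where $c=0$.

\begin{Thm}\label{th:ex1}
The operator $L$ has discrete spectrum and satisfies {\rm[SIU]}, but not {\rm[SSP]}.
\end{Thm}

\begin{proof}
The form of $L_0$ dominates that of $-\partial_x^2+x\partial_x-\partial_y^2$, which has compact resolvent. So the spectrum is discrete. Cutting off in $x$ shows that smooth functions with polynomially bounded derivatives lie in the operator domain. Hence $\lambda_0=\kappa$, $\phi_0$ is constant, and $e^{-tL_0}1=1$.

We first prove [SIU]. Fix $t>0$. Choose $\gamma>4$ so large that $\alpha=\gamma^2/4-\gamma$ satisfies $2e^{2\gamma-\alpha t}\le1/2$. Put
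\[
f(x)=1+(1+x^2)^{-1/2},\qquad v(x,y)=f(x)\,e^{\gamma(1+\cos y)},
\]
so that $1\le v\le2e^{2\gamma}$. As $|x|\to\infty$, we have $f''-xf'\sim|x|^{-1}$ and
\[
B(x):=x^2(f''-xf')+2xf'\sim|x| .
\]
Consequently, for large $|x|$,
\[
-\frac{L_0v}{v}=\frac{f''-xf'+cB}{f}+\gamma^2\sin^2y-\gamma\cos y\ \ge\ \frac{cB}2+\gamma^2\sin^2y-\gamma\ \ge\ \alpha .
\]
For the last step, use the second term if $|\sin y|\ge1/2$ and the first term otherwise. Thus $(L_0+\alpha)v\le C1_F$ for some compact $F$, and
\[
\frac12\le v-e^{-t(L_0+\alpha)}v=\int_0^te^{-s(L_0+\alpha)}(L_0+\alpha)v\,ds\le C'\int_0^tP_s1_F\,ds .
\]
Let $F_0\subset D$ be compact, and let $\Omega\Subset D$ be a domain containing $F\cup F_0$. For $Y\notin\Omega$, the function $p(\cdot,Y,\cdot)$, extended by zero, is a solution in $\Omega\times\R$. So (A) gives
\[
\frac1{2C'}\le\int_0^t\!\!\int_Fp(X,Y,s)\,dX\,ds\le C''\inf_{X\in F_0}p(X,Y,2t),
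\]
with $C''$ independent of $Y$. For $Y\in\overline\Omega$, a positive lower bound holds by continuity. Also, (A) gives $p(X,Y,t)\le CP_{2t}1(Y)\le C$ for $X\in F_0$ and all $Y$. Since $t$ is arbitrary, [SIU] holds.

Now suppose that [SSP] holds. Then $G(x^0,\cdot)$ is comparable to $\phi_0$ outside a neighborhood of $x^0$ \cite[(2.2)]{MM}. So for each $\varepsilon>0$ there is a compact $F$ with
\begin{equation}\label{eq:ssp}
G1_{D\setminus F}\le\varepsilon\quad\text{on }D\setminus F .
\end{equation}
Take $\eta\in C_0^\infty(1,2)$ and $\chi\in C^\infty(\mathbb T)$, both nonnegative with maximum $1$, such that $c=0$ near the support of $\chi$. For $\rho\ge1$ put $w_\rho=\eta(x/\rho)\chi(y)$. Near its support, $L=-\partial_x^2+x\partial_x-\partial_y^2+\kappa$. Hence $|Lw_\rho|\le C_1$ with $C_1$ independent of $\rho$, and
\[
w_\rho=GLw_\rho\le C_1\,G1_{\{x>\rho\}} .
\]
At a point where $w_\rho=1$, this contradicts \eqref{eq:ssp} if $\varepsilon<1/C_1$ and $\rho$ is large.
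\end{proof}

\noindent
{\bf 6.2.} Let $D=(0,\infty)\times\R$, $m=1$, and
\[
L=-\partial_x^2-(x^2+x^{-2})\,\partial_y^2+x^{-2}+\kappa .
\]
On functions $e^yf(x)$ this operator acts as $-\partial_x^2-x^2+\kappa$. Mehler's formula suggests the function
\[
u(x,y,t)=e^{y-\kappa t}\,x\,(\sin2t)^{-3/2}\exp\Big(-\frac{x^2}2\cot2t\Big),\qquad0<t<\frac\pi2 .
\]
Differentiation shows that $u$, extended by zero, belongs to $\cH_{\pi/2}$. It tends to infinity at every point of $D$ as $t\uparrow\pi/2$.

\begin{Thm}\label{th:ex2}
The solution $u$ is minimal. Hence $\Gamma$ contains a point $\xi$ with $\ell(\xi)=\pi/2$, and $u$ has no representation over the Martin boundary of $L$ as in Theorem~{\rm\ref{th:zero}(ii)}.
\end{Thm}

\begin{proof}
Let $w\in\cH_{\pi/2}$ with $w\le u$. The smooth function $f=w/u$ takes values in $[0,1]$ and satisfies
\[
f_t=f_{xx}+2\big(x^{-1}-x\cot2t\big)f_x+(x^2+x^{-2})(f_{yy}+2f_y).
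\]
Write $f(x,y,t)=F(z,y,\theta)$ with $z=x/\sin2t$ and $\theta=-\frac12\cot2t$. Then, on $(0,\infty)\times\R\times\R$,
\[
F_\theta=F_{zz}+\frac2zF_z+b(z,\theta)(F_{yy}+2F_y),\qquad b=z^{-2}+z^2(1+4\theta^2)^{-2}.
\]
Fix $(z,y,\theta)$. Let $Z_r$ be the modulus of a Brownian motion in $\R^3$ with generator $\Delta$, with $Z_0=z$. Let $\omega$ be an independent standard real Brownian motion, and put
\[
A_r=\int_0^rb(Z_s,\theta-s)\,ds,\qquad Y_r=y+2A_r+\sqrt2\,\omega(A_r).
\]
By It\^o's formula, $F(Z_r,Y_r,\theta-r)$ is a bounded martingale, so
\begin{equation}\label{eq:mart}
F(z,y,\theta)=E\,F(Z_r,Y_r,\theta-r),\qquad r>0 .
\end{equation}
Also, $\log Z_r-\int_0^rZ_s^{-2}ds$ is a local martingale with quadratic variation $2\int_0^rZ_s^{-2}ds$. On the event $\int_0^\infty Z_s^{-2}ds<\infty$ it converges, and then $\log Z_r$ has a finite limit. Since $Z_r\to\infty$ almost surely, that event is null. Thus $A_r\to\infty$ almost surely.

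Given $Z$, the variable $Y_r$ is Gaussian with variance $2A_r$. So \eqref{eq:mart} yields
\[
|F(z,y,\theta)-F(z,y',\theta)|\le E\min\big(1,\,|y-y'|A_r^{-1/2}\big)\to0\qquad(r\to\infty),
\]
and $F$ does not depend on $y$. Now \eqref{eq:mart} says that $F(|\cdot|,\theta)$ is the image under $e^{r\Delta}$ of a function on $\R^3$ with values in $[0,1]$. Hence $|F_z|\le Cr^{-1/2}$ for every $r>0$, so $F_z=0$. By the equation, $F$ is constant.

Thus $u$ is minimal. By Theorem~\ref{th:ker} it is a multiple of some $q_\xi$, and its blow-up forces $\ell(\xi)=\pi/2$. The last assertion follows from the proof of Theorem~\ref{th:zero}(iii).
\end{proof}

\end{document}
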